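\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\hM}{\widehat M}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{On the Fine-Grained Complexity of Approximate\\ Empirical Risk Minimization:\\ Kernel SVMs in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Backurs, Indyk and Schmidt showed that training a Gaussian kernel SVM on $n$ points requires almost quadratic time under the Strong Exponential Time Hypothesis, provided that the dimension is $\omega(\log n)$ and the relative error is $\exp(-\omega(\log^2 n))$.
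We show that neither high dimension nor high accuracy is needed.
For points in $\R^3$ with $O(\log n)$-bit floating-point coordinates, almost quadratic time is required to approximate the optimal value within a factor $2^{n^c}$, for any constant $c$.
Our assumption is also weaker. It concerns satisfiability of branching programs, which the recently announced subexponential algorithms for $k$-SAT do not cover.
For binary vectors in dimension $O(\log n)$, we show that approximating the SVM is as hard as solving linear programs exactly.
Finally, we rule out every finite approximation factor for training the final layer of a ReLU network in constant dimension and subquadratic time.
\end{abstract}

\section{Introduction}

The support vector machine (SVM) with a Gaussian kernel is a standard example of empirical risk minimization (ERM).
Training it is a convex problem, but general-purpose solvers spend at least quadratic time on $n$ examples.
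Backurs, Indyk and Schmidt~\cite{BIS17} explained this by a reduction from a closest pair problem.
Under the Strong Exponential Time Hypothesis (SETH), they ruled out strongly subquadratic algorithms that approximate the optimal value within a factor $1+\exp(-\omega(\log^2 n))$ in dimension $\omega(\log n)$.
The strongest later bound that we know, due to Gu, Song and Zhang~\cite{GSZ25}, has dimension $\Theta(\log n)$ and error $\exp(-\Theta(\log^2 n))$.

These bounds leave much room for algorithms.
In the instances of~\cite{BIS17} the kernel matrix is almost the identity, so the optimal value is known in advance up to a factor $1+1/\poly(n)$.
Moreover, closest pairs can be found in strongly subquadratic time in every fixed dimension.
This raises the following question:
\begin{center}
\emph{Does ERM become easy if the dimension is small and a rough approximation suffices?}
\end{center}

We give evidence that it does not.
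First, we prove a quadratic lower bound for Gaussian SVMs in dimension three and with approximation factor $2^{n^c}$, for any constant $c$.
It covers hard and soft margins, with or without a bias term.
Second, we show that for binary inputs a rough approximation is as hard as exact linear programming.
Third, we prove a lower bound for the final layer of a neural network that holds for every finite factor.

The choice of assumption now needs care.
In October 2026, algorithms were announced that solve $k$-SAT on $v$ variables in time $2^{o(v)}$ for every fixed $k$~\cite{Ope26,Cla26}.
They refute the bounded-width form of SETH.
The earlier SVM bounds survive under the Orthogonal Vectors hypothesis, which remains open~\cite{GSZ25,Chu26}.
Our main theorem assumes only that exhaustive search is essentially optimal for branching programs of subexponential size, a much richer class than CNF formulas.
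We also give a variant based on Orthogonal Vectors.

Our hard instances are badly conditioned.
The three-dimensional ones have coordinates as small as $2^{-\poly(n)}$, which are short in floating-point notation but long in fixed-point notation.
Thus our main theorem does not contain the result of~\cite{BIS17} for binary inputs, where we use a different assumption.
Nor does it exclude fast algorithms for instances with a large margin.

\paragraph{Paper outline.}
Section~\ref{s:background} states the hypotheses and Section~\ref{s:results} the results.
Section~\ref{s:overview} derives the main theorem from three lemmas, which are proved in Appendices~\ref{a:sat}--\ref{a:flat}.
Section~\ref{s:nn} treats neural networks and Appendix~\ref{a:binary} treats binary inputs.

\section{Background}\label{s:background}

\paragraph{Fine-grained complexity.}
A problem \emph{requires almost quadratic time} if it has no $O(n^{2-\delta})$-time algorithm for any $\delta>0$.

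\begin{definition}[Branching program]
A (nondeterministic) branching program on $v$ Boolean variables is a directed acyclic graph with a source and a sink, in which some edges carry a literal.
Its size is the number of edges.
An assignment satisfies it if all literals on some source--sink path are true.
\end{definition}

We use three hypotheses and know of no refutation of any of them.
\begin{itemize}
\item \emph{BP-SETH} (a weak form of the hypothesis of~\cite{AHVW16}). For all $\delta,\gamma>0$, satisfiability of branching programs of size $2^{\gamma v}$ cannot be decided in time $O(2^{(1-\delta)v})$.
\item \emph{Orthogonal Vectors (OV), in moderate dimension.} For all $\delta,\gamma>0$, time $O(N^{2-\delta})$ does not suffice to decide whether two sets of $N$ binary vectors of dimension $N^\gamma$ contain an orthogonal pair with one vector from each set.
\item \emph{Directed $k$-cycle}~\cite{AHR19,LV20}. For every $\delta>0$ there is a $k$ such that no randomized algorithm detects a directed $k$-cycle in an $m$-edge graph in time $O(m^{2-\delta})$.
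\end{itemize}

The form of SETH stated in~\cite{BIS17} excludes time $2^{(1-\delta)v}\poly(m)$ for CNF formulas with $m$ clauses of arbitrary width.
It implies BP-SETH.
Indeed, such a formula is a branching program of size at most $mv$, and if $mv>2^{\gamma v}$ then exhaustive search takes time $\poly(m,v)$.

\paragraph{Linear inequalities.}
Besides Farkas' lemma, we need a standard consequence of Cramer's rule~\cite{Sch86}.

\begin{fact}\label{f:cramer}
Consider a feasible system of weak linear inequalities in $q$ unknowns, with integer data of absolute value at most $U\ge1$.
It has a solution with all entries at most $(qU)^q$ in absolute value.
\end{fact}

We apply this to rational systems after clearing denominators.
Every bound $2^{\poly(n)}$ below is a power of two whose exponent is computed from the size parameters alone.

\section{Our contributions}\label{s:results}

\subsection{Kernel ERM problems}

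Let $x_1,\dots,x_n\in\R^d$ have labels $y_i\in\{-1,1\}$.
Let $\varphi$ be a feature map of the Gaussian kernel $\exp(-C\|x-x'\|_2^2)$.

\begin{definition}[SVM]
The hard-margin SVM is the problem
\begin{equation}\label{e:svm}
\text{minimize }\ \tfrac12\|w\|^2\quad\text{subject to}\quad y_i(\langle w,\varphi(x_i)\rangle+b)\ge1,\quad i=1,\dots,n.
\end{equation}
The soft-margin SVM minimizes $\frac\lambda2\|w\|^2+\frac1n\sum_i\max\{0,1-y_i(\langle w,\varphi(x_i)\rangle+b)\}$, where $\lambda>0$ is part of the input.
In the versions without a bias term, $b=0$.
\end{definition}

An optimal $w$ is a nonnegative combination of the vectors $y_i\varphi(x_i)$, so these optimal values agree with those in~\cite{BIS17}.
An approximation within a factor $R$ is a number between $1/R$ and $R$ times the optimal value, and may be written in floating point.
The following is our main result.

\begin{theorem}\label{t:main}
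Fix a constant $c\ge1$ and any $C=C(n)\in[1,n]$, for instance $C=100\log n$.
Consider $n$ labelled points in $\R^3$ whose coordinates have the form $\pm2^{-e}$, where $e$ is an integer with $O(\log n)$ bits.
Assuming BP-SETH, approximating the optimal value of~\eqref{e:svm} within a factor $2^{n^c}$ requires almost quadratic time.

This holds with or without the bias term.
It also holds for the soft-margin SVM, with $\lambda$ in the same format as the coordinates.
\end{theorem}

The whole input has $O(n\log n)$ bits.
The reduction is deterministic and unconditional: it turns an $O(n^{2-\delta})$-time approximation algorithm, $0<\delta<1$, into an $O(2^{(1-\delta/4)v})$-time satisfiability algorithm for branching programs of size $2^{\gamma v}$, where $\gamma=\gamma(\delta)>0$.
With a slightly richer input format we can start from OV.

\begin{theorem}\label{t:ov}
Suppose that the input also contains a table of distinct odd integers $\theta>1$, of total length $O(n)$ bits, and that a coordinate may be given as $\pm2^e\theta^{\pm1}$ by pointing to the table.
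Then the conclusions of Theorem~\ref{t:main} hold under the OV hypothesis.
\end{theorem}

Next we turn to binary vectors.
Here the kernel parameter $C$ is chosen by the reduction.
Inequalities between vectors are meant entrywise.

\begin{theorem}\label{t:binary}
Fix $\delta>0$, and let $M$ be a matrix with $m$ nonzero entries, all $\pm1$, and no zero row or column.
In time $O(m^{1+\delta})$ we can construct $n=O(m^{1+\delta})$ labelled vectors in $\{0,1\}^d$, $d=O(\log m)$, with the following property.
Given $L,R\ge1$, we can choose $C=2^{-O(L+\log R+\log m)}$ so that approximating~\eqref{e:svm} within a factor $R$ distinguishes between two cases:
\begin{enumerate}
\item[(i)] $Mu\ge\mathbf 1$ has a solution with $\|u\|_\infty\le2^L$;
\item[(ii)] $Mu>0$ has no solution.
\end{enumerate}
The same holds for the other three versions of the SVM.
\end{theorem}

If $2^L$ and $R$ are polynomial, then $C=1/\poly(n)$, so the hard-margin instance contains no long numbers in any notation.
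For large $L$ we obtain the following.

\begin{corollary}\label{c:lp}
Let $a\ge1$. Suppose that~\eqref{e:svm} can be approximated within a factor $2^n$ in time $O(n^a)$ on binary vectors, whenever $d=O(\log n)$ and $C=2^{-O(n)}$.
Then for every $\delta>0$, feasibility of an integer system of linear inequalities, written with $m$ bits in sparse form, can be decided in time $O(m^{a+\delta})$.
Moreover, $a\ge2$ under the directed $k$-cycle hypothesis.
\end{corollary}

\subsection{Neural network ERM problems}

Given units $b_1,\dots,b_n\in\R^d$, let $f(a)=\sum_j\alpha_j\max(0,\langle a,b_j\rangle)$.
Training the final layer on examples $(a_i,y_i)$, $i=1,\dots,n$, means minimizing $\sum_i l(y_if(a_i))$ over $\alpha\in\R^n$.
We take the hinge loss $l(t)=\max(0,1-t)$ or the logistic loss $l(t)=\log_2(1+\exp(-t))$.
The bound of~\cite{BIS17} for this problem has factor $1+\frac1{4n}$ and dimension $\omega(\log n)$, and covers further losses and activations.

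\begin{theorem}\label{t:nn}
Let $d=66$, and let all coordinates be $O(\log n)$-bit floating-point numbers.
Assuming BP-SETH, deciding whether the infimum of the loss is $0$ or at least $1$ requires almost quadratic time.
\end{theorem}

\subsection{Related work}

Besides their lower bound, Gu, Song and Zhang~\cite{GSZ25} solve Gaussian SVMs in almost linear time when $d=O(\log n)$, the radius is small, and an optimal dual solution is polynomially bounded.
Our instances satisfy the first two conditions, so under our hypotheses the third cannot be dropped.
Rubinstein's hardness of approximate closest pair~\cite{Rub18} gives lower bounds for kernel density estimation with inverse polynomial error~\cite{AA22}.
Shah, Silwal and Xu~\cite{SSX25} rule out polynomial factors for bilinear forms in a kernel matrix, in dimension $\omega(\log n)$.
Saha, Xu and Ye~\cite{SXY26} show that bichromatic closest pair is hard in every constructible superconstant dimension.
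Theorem~\ref{t:binary} is in the spirit of the reduction from linear programming to two-commodity flow~\cite{DKZ22}.

Several ingredients of our proofs are known.
A very wide Gaussian kernel behaves like a polynomial one~\cite{DF02,KL03}.
Selecting monomials by a convex lifting of their exponents is the idea of Viro's patchworking~\cite{IV96}.
Testing equality of many guesses by one sum goes back to Behrend~\cite{Beh46}; see~\cite{ABHS19} for its use in reductions from satisfiability.
Describing a parabola by repeated folding follows~\cite{BN01,Yar17,BHH22}.
Chinese remaindering was applied to OV in~\cite{Wil18,Che20}, and cycles were encoded by path lengths in~\cite{PS20}.
The parity argument in Appendix~\ref{a:binary} is in the style of Minsky and Papert~\cite{MP69}.

\section{Overview of the hardness proof for kernel SVMs}\label{s:overview}

The reduction has three steps.
We write satisfiability as a narrow linear program, write that program as a question about separating points in $\R^3$ by a polynomial, and then shrink the points towards the origin.

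\begin{definition}[Register program]
A register program of width $W$ and length $T\ge W$ has real registers $r_0,\dots,r_{W-1}$.
Initially $r_0=1$ and all others are $0$.
It executes $T$ instructions of the forms
\[
r_i\leftarrow0,\qquad r_i\leftarrow\theta r_i,\qquad r_i\leftarrow r_i+\theta r_j\ \ (j\ne i),\qquad\text{guess }r_i,\qquad\text{assert }r_i\ge0 .
\]
Each multiplier $\theta$ is $\pm2^e$ with $|e|=O(T)$, or an entry of the table if there is one.
The program \emph{accepts} if some real guesses satisfy all assertions.
\end{definition}

\paragraph{Intuition for the first step.}
Let $N=2^{v/2}$.
A program of length about $N$ can compute with numbers of about $N$ bits.
We enumerate one half of the assignment in the instructions, and let the digit positions range over the other half.
This yields a number $S$ in which one digit counts satisfying paths.
Reading a digit is not a convex condition on $S$.
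However, the program can also compute $S^2$ and compare it with a piecewise linear approximation of the parabola.
The approximation error reveals the digit.

\begin{lemma}\label{l:sat}
The following register programs can be built in time $T\poly(\log T)$, where $T\ge N$ is their length.
\begin{enumerate}
\item[(a)] Fix an integer $J\ge2$. Given a branching program of size at most $2^{v/(2J^2)}$, and with $N=2^{v/2}$, a program of width $O(N^{1/J})$ and length $O(N^{1+6/J})$. It uses no table, and accepts if and only if the branching program is unsatisfiable.
\item[(b)] Given an OV instance with $N$ vectors per set in dimension $d_0$, a program of width $O(1)$ and length $O(d_0N\log N)$. It uses a table of $O(T)$ bits, and accepts if and only if there is no orthogonal pair.
\end{enumerate}
\end{lemma}

\paragraph{Intuition for the second step.}
For a vector $\omega$ of $d$ positive integers and an integer $H\ge0$, put
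\[
\Delta=\{\alpha\in\N^d:\langle\omega,\alpha\rangle\le H\}.
\]
A \emph{$\Delta$-polynomial} is a polynomial $p(z)=\sum_{\alpha\in\Delta}p_\alpha z^\alpha$.
It \emph{separates} the labelled points $(z_i,y_i)$ if $y_ip(z_i)>0$ for all $i$.
We store the content of register $i$ at time $t$ in the coefficient of the monomial with exponent $(t,i,0)$, suitably scaled.
At a well-chosen point, four neighbouring monomials dominate all others, so a label imposes an inequality on four coefficients.
The third variable supplies the slack that turns equations into strict inequalities.

\begin{lemma}\label{l:three}
Given a register program of width $W$ and length $T$, we can construct $n$ labelled points in $[-1,1]^3$, where $T\le n=O(TW^2)$, together with $\omega$ and $H$ of magnitude $O(n)$.
The program accepts if and only if some $\Delta$-polynomial separates the points.
The coordinates have the format of Theorem~\ref{t:main}, or of Theorem~\ref{t:ov} if there is a table.
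Apart from reading the table, the construction takes time $n\poly(\log n)$.
\end{lemma}

\paragraph{Intuition for the third step.}
Multiply coordinate $j$ of every point by $\rho^{\omega_j}$, for a tiny $\rho$.
A classifier then needs norm about $\rho^{-\langle\omega,\alpha\rangle}$ to make use of the monomial $z^\alpha$.
So norm about $\rho^{-H}$ suffices if a $\Delta$-polynomial separates the points, and norm about $\rho^{-H-1}$ is needed otherwise.
We write $\alpha!=\prod_j\alpha_j!$ and $|\alpha|=\sum_j\alpha_j$.

\begin{lemma}\label{l:flat}
Let $z_1,\dots,z_n\in[-1,1]^d$ be labelled points, $C\ge1$, $G\ge\exp(2Cd)$ and $0<\rho<1$.
Obtain $x_i$ from $z_i$ by multiplying coordinate $j$ by $\rho^{\omega_j}$.
The following hold for~\eqref{e:svm}, with or without the bias term.
\begin{enumerate}
\item[(a)] If a $\Delta$-polynomial $p$ satisfies $y_ip(z_i)\ge1$ for all $i$ and $\sum_\alpha\alpha!\,p_\alpha^2\le P$, then the optimal value is at most $U:=GP\rho^{-2H}$.
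\item[(b)] If no $\Delta$-polynomial separates the points, the optimal value is at least $V:=\rho^{-2H-2}/(8G)$.
\end{enumerate}
For $\lambda\le1/(nV)$, the soft-margin value is at most $\lambda U$ in case (a) and at least $\lambda V/4$ in case (b).
\end{lemma}

If $P,R\ge1$ and
\begin{equation}\label{e:rho}
\rho=1/(8GRP),
\end{equation}
then $V/4\ge2R^2U$.
Hence an approximation within a factor $R$ distinguishes (a) from (b), for all four versions of the SVM.

Two equal points with opposite labels would make~\eqref{e:svm} infeasible.
Our reductions test for this by sorting.
If it happens, no polynomial separates the points and the SVM algorithm is not called.

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:ov}]
Apply Lemmas~\ref{l:sat} and~\ref{l:three}.
All numbers $z_i^\alpha$ with $\alpha\in\Delta$ are rationals with $\poly(n)$ bits.
So by Fact~\ref{f:cramer}, if the points can be separated, then Lemma~\ref{l:flat}(a) applies with $P=2^{\poly(n)}$.
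Take $G=2^{9n}$, $R=2^{\lceil n^c\rceil}$, and $\rho$ as in~\eqref{e:rho}.
The exponents in the points $x_i$, and in $\lambda$ if needed, are at most $\poly(n)$ and so have $O(\log n)$ bits.
One approximation of the SVM now decides whether the register program accepts.

Suppose that the approximation takes time $O(n^{2-\delta})$, with $0<\delta<1$.
For Theorem~\ref{t:main}, put $J=\lceil32/\delta\rceil$ and $\gamma=1/(2J^2)$.
Then $n=O(N^{1+8/J})$, and the total time is $O(N^{2-\delta/2})=O(2^{(1-\delta/4)v})$.
For Theorem~\ref{t:ov}, take $d_0=N^{\delta/8}$.
Then $n=O(N^{1+\delta/8}\log N)$, and the total time is again $O(N^{2-\delta/2})$.
\end{proof}

\section{Hardness proof for training the final layer of a neural network}\label{s:nn}

\begin{proof}[Proof of Theorem~\ref{t:nn}]
Take the program of Lemma~\ref{l:sat}(a).
Lemma~\ref{l:strict} in Appendix~\ref{a:three} turns it into a matrix $\hM$ with $O(TW^2)$ rows and columns, such that $\hM u>0$ is solvable if and only if the program accepts.
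Each row has at most four nonzero entries, all signed powers of two.
Write $\hM=M^+-M^-$ with $M^\pm\ge0$.
With a new vector of unknowns $u'$, the system is solvable exactly when
\[
M^+u+u'>0,\qquad M^-u+u'<0
\]
is solvable.
Call all the unknowns $\alpha_1,\alpha_2,\dots$.
Each constraint now reads $y\sum_{j\in I}\theta_j\alpha_j>0$, where $y=\pm1$, $|I|\le5$, and the $\theta_j$ are positive powers of two.

Fix one constraint.
Let $\ell_j$, $j\in I$, be the Lagrange basis polynomials on $I$, multiplied by a common integer $\kappa>0$ so that their coefficients are $O(\log n)$-bit integers.
Put
\[
\psi(t)=\sum_{j\in I}\theta_j\ell_j(t)-\Theta\prod_{j\in I}(t-j)^2 .
\]
Then $\psi(j)=\kappa\theta_j$ for $j\in I$.
For a large enough $\Theta=2^{\poly(n)}$, we have $\psi(t)<0$ at every other index $t$.
Let the unit $b_t$ consist of six copies of $(1,t,\dots,t^{10})$.
Let the example $a$ list the coefficients of the at most six summands of $\psi$, and give it the label $y$.
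Then $\langle a,b_t\rangle=\psi(t)$, and so $f(a)=\kappa\sum_{j\in I}\theta_j\alpha_j$.

If the system is solvable, scaling a solution drives the loss to $0$.
Otherwise every $\alpha$ leaves some example with $yf(a)\le0$, which costs at least $1$.
Repeating units or examples makes their numbers equal, and the running time is calculated as for Theorem~\ref{t:main}.
\end{proof}

\section{Conclusions}

The quadratic barrier for Gaussian SVMs persists in three dimensions and for exponentially large approximation factors.
We do not know whether Theorem~\ref{t:main} holds in the plane.
It is also open whether a constant factor is hard for binary inputs under BP-SETH or OV, and whether similar bounds hold for kernel ridge regression.

\appendix

\section{Hardness for register programs}\label{a:sat}

We first show how linear inequalities can test whether a number is close to a multiple of another.

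\begin{lemma}[Folding]\label{l:fold}
Let $Z\ge2$, $K\ge2$ and $0\le S\le2^{K-1}Z$. Put $c_t=2^{K-t-1}Z$ and $q_0=S$.
Then $\dist(S,Z\Z)\le\frac12$ if and only if there are reals $q_1,\dots,q_{K-1}$ with
\begin{gather}
q_t\ge|q_{t-1}-c_t|\qquad(1\le t<K),\label{e:fold1}\\
\Phi(q):=\sum_{t=1}^K(2c_tq_{t-1}-c_t^2)\le S^2-(Z-1)^2/4.\label{e:fold2}
\end{gather}
\end{lemma}

\begin{proof}
Define $q_0^*=S$ and $q_t^*=|q_{t-1}^*-c_t|$ for $1\le t\le K$.
Since $S\le2c_1$, induction gives $q_t^*\in[0,c_t]$.
The numbers $c_1,\dots,c_{K-1}$ are multiples of $Z$, so $q_{K-1}^*\in[0,Z]$ is congruent to $\pm S$ modulo $Z$.
As $c_K=Z/2$, we get $q_K^*=Z/2-\dist(S,Z\Z)$.
Summing the identities $(q_{t-1}^*)^2-(q_t^*)^2=2c_tq_{t-1}^*-c_t^2$ gives $\Phi(q^*)=S^2-(q_K^*)^2$.
Thus $q^*$ satisfies~\eqref{e:fold2} if and only if $\dist(S,Z\Z)\le\frac12$.

It remains to show that $q^*$ minimizes $\Phi$ subject to~\eqref{e:fold1}.
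Let $q$ satisfy~\eqref{e:fold1}, and put $\sigma_t=q_t-|q_{t-1}-c_t|\ge0$ and $\eta_t=q_t-q_t^*$.
Then $\eta_0=0$ and $|\eta_t-\sigma_t|\le|\eta_{t-1}|$.
By induction $|\eta_t|\le\sum_{i\le t}\sigma_i$, and hence $\eta_t\ge\sigma_t-\sum_{i<t}\sigma_i$.
Using $2c_{t+1}=c_t$,
\[
\Phi(q)-\Phi(q^*)=\sum_{t=1}^{K-1}c_t\eta_t\ge\sum_{i=1}^{K-1}\sigma_i\Big(c_i-\sum_{t=i+1}^{K-1}c_t\Big)\ge0.\qedhere
\]
\end{proof}

Suppose that $Z$ is an allowed multiplier and that some subroutine multiplies a register by $S$.
Two calls produce $S$ and $S^2$.
A register program can then guess the $q_t$ one at a time and check~\eqref{e:fold1} and~\eqref{e:fold2}, using $O(K)$ more instructions and $O(1)$ more registers.
So it suffices to find a suitable $S$ and subroutine.

We also need to read a digit.
Let $S=\sum_{i\in\Z}m_iZ^i$, where $Z\ge8$ is an integer and the $m_i$ are nonnegative integers with sum at most $Z/8$.
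The terms with $i>0$ are multiples of $Z$, and those with $i<0$ sum to at most $1/8$.
Therefore
\begin{equation}\label{e:digit}
\dist(S,Z\Z)\le\tfrac12\quad\Longleftrightarrow\quad m_0=0 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:sat}(a)]
Add dummy variables so that $v=2J\ell$ for an integer $\ell$.
Put $B=2^\ell$, so that $N=B^J$.
The size $s$ of the branching program satisfies $s^J\le B$.
Write an assignment as $(a,b)$, where $b\in\{0,1\}^{v/2}$ and $a=(a_1,\dots,a_J)$ consists of $J$ blocks, each viewed as a number in $\{0,\dots,B-1\}$.
Number the edges $1,\dots,s$ so that the numbers increase along every path.
If edge $e$ reads a bit of $a$, let $j(e)$ be the block of that bit. Otherwise let $j(e)=1$.

\paragraph{Consistency of guesses.}
Every edge $e$ receives its own guess $g_e\in\{0,\dots,B-1\}$ for the block $a_{j(e)}$.
Put $D=sB$ and
\[
h_j(x)=xD^{j-1}+x^2D^J,\qquad\wt(a,g)=\sum_{e=1}^s\big(h_{j(e)}(g_e)-h_{j(e)}(a_{j(e)})\big).
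\]
Then $|\wt(a,g)|\le2sB^2D^J\le2B^4N$.
We claim that $\wt(a,g)=0$ if and only if $g_e=a_{j(e)}$ for all $e$.
One direction is clear. For the other, write $\wt(a,g)=\sum_{j=1}^J\sigma_jD^{j-1}+\sigma_0D^J$, where
\[
\sigma_j=\sum_{e:\,j(e)=j}(g_e-a_j),\qquad\sigma_0=\sum_e(g_e^2-a_{j(e)}^2).
\]
We have $|\sigma_j|<D$ for $j\ge1$.
If $\wt(a,g)=0$, reducing modulo $D,D^2,\dots$ gives $\sigma_1=\dots=\sigma_J=0$, and then $\sigma_0=0$.
Hence $\sum_e(g_e-a_{j(e)})^2=\sigma_0-2\sum_ja_j\sigma_j=0$, as claimed.

\paragraph{The number $S$.}
Call edge $e$ \emph{open} if it has no literal, or if its literal is true when bits of $b$ are read from $b$ and bits of $a$ are read from $g_e$.
Let $\pi(b,g)$ count the source--sink paths of open edges.
Put $Z=2^{v+s\ell+s+3}$ and
\[
S=\sum_{a,b,g}\pi(b,g)\,Z^{\wt(a,g)} .
\]
The coefficients sum to at most $2^vB^s2^s=Z/8$.
By the claim, the coefficient of $Z^0$ vanishes exactly when the branching program is unsatisfiable.
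By~\eqref{e:digit}, this is the condition tested by Lemma~\ref{l:fold}.
Since $\log_2Z=O(B^2)$ and $S\le Z^{2B^4N+1}$, we can take $K=\Theta(NB^6)$.

\paragraph{The subroutine.}
A register can be multiplied by a sum of at most $B$ powers of two in $O(B)$ instructions.
Let $s_j$ be the number of edges with $j(e)=j$.
First multiply the input by $\prod_j\sum_{a_j}Z^{-s_jh_j(a_j)}$, and call the result $x$.

Then do the following for each $b$, using one register for each of the $O(s)$ nodes.
Put $x$ at the source and $0$ at all other nodes.
For $e=1,\dots,s$, let $\Sigma_e=\sum_{g_e}Z^{h_{j(e)}(g_e)}$, and let $\Sigma'_e$ be the same sum restricted to those $g_e$ that make $e$ open.
Replace the register at the head of $e$ by $\Sigma_er_{\rm head}+\Sigma'_er_{\rm tail}$, and then multiply all other node registers by $\Sigma_e$.
By induction, after step $e$ the register of a node $o$ holds
\[
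x\sum_{g_1,\dots,g_e}Z^{\sum_{i\le e}h_{j(i)}(g_i)}\cdot\#\{\text{paths from the source to $o$ using open edges among }1,\dots,e\}.
\]
After step $s$, add the register of the sink to the output.

Summed over all $b$, the output is $S$ times the input.
The subroutine has length $O(Ns^2B)$ and width $O(s)$.
So the whole program has length $O(NB^6)$ and width $O(B)$, and all exponents are $O(K)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:sat}(b)]
Let the two sets be $\{a_1,\dots,a_N\}$ and $\{b_1,\dots,b_N\}$, with $N\ge2$.
Let $p_1,\dots,p_N$ be the first $N$ primes above $N$, and put $Z=\prod_ip_i$. This is an odd number with $O(N\log N)$ bits.
For each coordinate $j$, let $\theta_j$ be the odd integer in $(Z,3Z]$ with $\theta_j\equiv1-a_i(j)\pmod{p_i}$ for all $i$.
Fast Chinese remaindering computes each of these numbers in time $N\poly(\log N)$~\cite[Chapter~10]{GG13}.
The table consists of $Z$ and the distinct $\theta_j$. Put
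\[
S=\sum_{i'=1}^N\ \prod_{j:\,b_{i'}(j)=1}\theta_j .
\]
Modulo $p_i$, this is the number of vectors $b_{i'}$ orthogonal to $a_i$, which is less than $p_i$.
So $Z$ divides the integer $S$ if and only if there is no orthogonal pair.
Multiplication by $S$ takes $O(d_0N)$ instructions and $O(1)$ registers.
Apply Lemma~\ref{l:fold} with $K=\Theta(d_0N\log N)$.
\end{proof}

\section{Hardness for polynomial separation in three dimensions}\label{a:three}

Let $\e_1,\e_2,\e_3$ be the unit vectors of $\Z^3$.
A \emph{chain with base $\gamma$} consists of four points $\gamma_0=\gamma$ and $\gamma_j=\gamma_{j-1}+\e_{\pi(j)}$, $j=1,2,3$, for a permutation $\pi$ of $\{1,2,3\}$.
We first arrange the register program so that every constraint lives on a chain.

\begin{lemma}\label{l:strict}
Given a register program, we can construct $\omega$, $H$ and a matrix $\hM$ with $n$ rows, $T\le n=O(TW^2)$, whose columns are indexed by $\Delta$.
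The entries of $\omega$ and the numbers $H$ and $|\Delta|$ are $O(n)$.
Each row is supported on a chain with base in $\Delta$.
Its nonzero entries have the form $\pm2^e$ with $|e|\le\poly(n)$, except that one may be a signed table entry.
Moreover:
\begin{itemize}
\item if the program accepts, then $\hM u>0$ has a solution;
\item if it does not accept, then $\hM u\ge0$ implies $u=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Two adjacent registers can be swapped by the four instructions
\[
(x,x')\to(x+x',x')\to(x+x',-x)\to(x',-x)\to(x',x).
\]
So we may assume that additions involve only adjacent registers, at the price of increasing the length to $T'=O(TW)$.
Put $X=T'+1$, $\omega=(W,X,XW)$ and $H=3XW$.
Then $\Delta$ contains $[0,X]\times[0,W]\times[0,1]$ and is contained in $[0,3X]\times[0,3W]\times[0,3]$, where intervals denote sets of integers.

Let $\mathcal G=[0,X-1]\times[0,W-1]\times\{0\}$ and $\mathcal P=\Delta\setminus\mathcal G$.
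Call two lattice points adjacent if they differ by some $\pm\e_j$.
The set $\mathcal P$ is connected.
Indeed, by decreasing coordinates within $\mathcal P$ we reach $(X,0,0)$, $(0,W,0)$ or $(0,0,1)$, and these are joined through $[0,X]\times[0,W]\times\{1\}$.

\paragraph{The weak system.}
Let $u_{t,i}:=u_{(t,i,0)}$ stand for register $i$ after $t$ instructions.
Impose $u_{0,i}=0$ for $i\ge1$, and $u_{t+1,i}=u_{t,i}$ whenever register $i$ is not written in step $t+1$.
Express zeroing, scaling and assertions in the obvious way. A guess imposes no constraint on the new value.
Express the two kinds of additions as
\[
u_{t+1,i}=u_{t,i}+\theta u_{t+1,i+1}\qquad\text{and}\qquad u_{t+1,i+1}=u_{t,i+1}+\theta u_{t,i}.
\]
Writing each equation as two inequalities gives a homogeneous system $Mu\ge0$ on $\mathcal G$.
The program accepts if and only if it has a solution with $u_{0,0}>0$.
Each row $l$ of $M$ is supported on the first three points of a chain that has a base $\gamma(l)\in\mathcal G$ and ends with the step $\e_3$.

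By Farkas' lemma and Fact~\ref{f:cramer}, there is a bound $\Lambda=2^{\poly(n)}$ with the following properties.
If the program accepts, then $Mu\ge0$ has a solution with $u_{0,0}=1$ and $\|u\|_\infty<\Lambda$.
Otherwise there is a vector $\xi\ge0$ with $\|\xi\|_1\le\Lambda$ such that $\langle\xi,Mu\rangle=-u_{0,0}$ for all $u$.

\paragraph{The strict system.}
Put $\eta=2^{-|\Delta|-2}/\Lambda$. The rows of $\hM$ are the linear forms
\begin{align}
&(Mu)_l+\eta\,u_{\gamma(l)+(1,1,1)}&&\text{for each row $l$ of $M$},\label{r:a}\\
&\Lambda u_{\alpha+\e_3}\pm u_\alpha&&\text{for }\alpha\in\mathcal G,\label{r:b}\\
&2u_\alpha-u_\beta&&\text{for each ordered pair of adjacent }\alpha,\beta\in\mathcal P,\label{r:c}\\
&2u_{0,0}-u_{\e_3}.\label{r:d}
\end{align}
There are $\Theta(XW)$ of them, and each is supported on a chain with base in $\Delta$.

If the program accepts, take the bounded solution on $\mathcal G$ and put $u_\alpha=1$ on $\mathcal P$.
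All the forms are then positive.

Now suppose that the program does not accept and that $\hM u\ge0$. Let $g=u_{\e_3}$.
The forms~\eqref{r:c} give $4u_\alpha\ge2u_\beta\ge u_\alpha$, so $u_\alpha\ge0$ on $\mathcal P$.
By connectivity they also give $u_\alpha\le2^{|\Delta|}g$ on $\mathcal P$.
By~\eqref{r:a}, every entry of $Mu$ is at least $-\eta2^{|\Delta|}g$.
Hence
\[
u_{0,0}=-\langle\xi,Mu\rangle\le\Lambda\eta2^{|\Delta|}g=g/4 .
\]
By~\eqref{r:d}, $g\le2u_{0,0}\le g/2$, so $g=0$.
Thus $u$ vanishes on $\mathcal P$, and by~\eqref{r:b} also on $\mathcal G$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:three}]
Take $\hM$ from Lemma~\ref{l:strict}.

\paragraph{Robustness.}
There is a bound $\Lambda'=2^{\poly(n)}$ such that:
\begin{itemize}
\item if the program accepts, some $u$ has $\hM u\ge\mathbf 1$ and $\|u\|_\infty\le\Lambda'$;
\item otherwise, every $u$ has $\min_l(\hM u)_l\le-\|u\|_\infty/\Lambda'$.
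\end{itemize}
The first statement is Fact~\ref{f:cramer}.
In the second case, Farkas' lemma writes each form $\pm u_\alpha$ as $\langle\xi,\hM u\rangle$ with $\xi\ge0$, and Fact~\ref{f:cramer} lets us take $\|\xi\|_1\le\Lambda'$.
Choosing the form whose value is $-\|u\|_\infty$ proves the statement.

Fix an integer $E=\poly(n)$ such that $2^{-E}\le1/(2|\Delta|\Lambda')$ and all nonzero entries of $\hM$ have absolute value in $[2^{-E},2^E]$.
Put $\Gamma=(6H+2)E$ and
\[
Q(\alpha)=\sum_j\alpha_j^2+\sum_{j<j'}(\alpha_j-\alpha_{j'})^2,\qquad p_u(z)=\sum_{\alpha\in\Delta}u_\alpha2^{-\Gamma Q(\alpha)}z^\alpha .
\]
Every $\Delta$-polynomial equals $p_u$ for some $u$.

\paragraph{One point for each row.}
Fix a row $l$, with chain $\gamma=\gamma_0,\dots,\gamma_3$ and permutation $\pi$.
For $\beta\in\Z^3$ define
\[
F(\beta)=\sum_j\beta_j(\beta_j-1)+\sum_{j<j'}(\beta_{\pi(j)}-\beta_{\pi(j')})(\beta_{\pi(j)}-\beta_{\pi(j')}-1).
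\]
Every summand is a nonnegative integer.
All of them vanish exactly when $1\ge\beta_{\pi(1)}\ge\beta_{\pi(2)}\ge\beta_{\pi(3)}\ge0$, that is, when $\gamma+\beta$ lies on the chain.
The quadratic part of $F$ is $Q$, so there is a vector $\nu\in\Z^3$ with entries $O(H)$ such that
\[
Q(\gamma+\beta)=Q(\gamma)+\langle\nu,\beta\rangle+F(\beta)\qquad\text{for all }\beta .
\]
Let $a_j$ be the entry of row $l$ at $\gamma_j$. If this entry is zero or $\gamma_j\notin\Delta$, let $a_j=2^{-E}$ instead.
Define $\tau\in\R^3$, the point $z_l$, and a scalar $\mu_l$ by
\[
\tau_{\pi(j)}=a_j/a_{j-1},\qquad z_{l,j}=\tau_j2^{\Gamma\nu_j},\qquad\mu_l=a_02^{\Gamma Q(\gamma)}/z_l^\gamma .
\]
The label $y_l$ is the sign of $\mu_l$, which depends only on the signs of the $a_j$ and the parities of the $\gamma_j$.
For $\alpha=\gamma+\beta\in\Delta$ we get
\[
\mu_l\,2^{-\Gamma Q(\alpha)}z_l^\alpha=a_0\tau^\beta2^{-\Gamma F(\beta)} .
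\]
If $\alpha=\gamma_j$, this equals $a_j$.
Otherwise $F(\beta)\ge1$ and $\|\beta\|_\infty\le H$, so its absolute value is at most $2^{E+6EH-\Gamma}=2^{-E}$.
In both cases it is within $2^{-E}$ of $\hM_{l,\alpha}$. Consequently, for every $u$,
\[
\big|\mu_lp_u(z_l)-(\hM u)_l\big|\le2^{-E}|\Delta|\,\|u\|_\infty\le\|u\|_\infty/(2\Lambda').
\]

\paragraph{Correctness.}
If the program accepts, the robust solution has $\mu_lp_u(z_l)\ge\frac12$ for all $l$, so $p_u$ separates the points.
Otherwise, for every $u$ some $l$ has $\mu_lp_u(z_l)\le0$, so no $\Delta$-polynomial separates them.

Finally, divide all points by a common number $2^{\poly(n)}$ to move them into $[-1,1]^3$. This does not affect separability.
Each coordinate is a signed power of two, times at most one table entry or its inverse.
Its exponent is computed by $O(1)$ operations on $O(\log n)$-bit integers.
\end{proof}

\section{From polynomial separation to the SVM}\label{a:flat}

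\begin{proof}[Proof of Lemma~\ref{l:flat}]
Expanding $\exp(2C\langle x,x'\rangle)$ shows that we may use the feature map
\[
\varphi_\alpha(x)=\exp(-C\|x\|^2)\,s_\alpha x^\alpha,\qquad s_\alpha=\sqrt{(2C)^{|\alpha|}/\alpha!},\qquad\alpha\in\N^d .
\]
Here $\|\varphi(x)\|=1$ and $\sum_\alpha s_\alpha^2=\exp(2Cd)\le G$.
Also $x_i^\alpha=\rho^{\langle\omega,\alpha\rangle}z_i^\alpha$.

(a) Put $b=0$, and $w_\alpha=\sqrt G\,p_\alpha\rho^{-\langle\omega,\alpha\rangle}/s_\alpha$ for $\alpha\in\Delta$, with $w_\alpha=0$ otherwise.
Then $\langle w,\varphi(x_i)\rangle=\sqrt G\exp(-C\|x_i\|^2)\,p(z_i)$.
Since $\|x_i\|^2\le d$, the factor in front of $p(z_i)$ is at least $1$, so $w$ is feasible.
Since $2C\ge1$, we have $\|w\|^2\le GP\rho^{-2H}$.

(b) Let $(w,b)$ be feasible.
Both labels occur, as otherwise a constant would separate the points.
The constraints for one point of each label give $|b|\le\|w\|$. Consider
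\[
\Psi(x)=\exp(C\|x\|^2)\big(\langle w,\varphi(x)\rangle+b\big)=\sum_\alpha w_\alpha s_\alpha x^\alpha+b\exp(C\|x\|^2).
\]
We have $y_i\Psi(x_i)\ge1$ for all $i$.
By Cauchy--Schwarz, the absolute values of the Taylor coefficients of $\Psi$ sum to at most $\sqrt G\|w\|+|b|\exp(Cd)\le2\sqrt G\|w\|$.
So the terms with $\alpha\notin\Delta$ contribute at most $2\sqrt G\|w\|\rho^{H+1}$ in absolute value at each $x_i$.
If this were less than $1$, the remaining terms would form a $\Delta$-polynomial in $z$ that separates the points.
Hence $\frac12\|w\|^2\ge\rho^{-2H-2}/(8G)=V$.

For the soft margin, the vector from (a) has zero hinge loss, so the value is at most $\lambda U$.
In case (b), take any $(w,b)$.
If $y_i(\langle w,\varphi(x_i)\rangle+b)\ge\frac12$ for all $i$, then $(2w,2b)$ is feasible for~\eqref{e:svm}, and the objective is at least $\lambda V/4$.
Otherwise the loss term alone is at least $1/(2n)\ge\lambda V/2$.
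\end{proof}

\section{Hardness for SVM on binary vectors}\label{a:binary}

\begin{proof}[Proof of Theorem~\ref{t:binary}]
We first rewrite $Mu>0$ as a system in which each inequality is one evaluation of a multilinear form.
We then express such an evaluation by a set of labelled points.

\paragraph{A system on a tensor.}
Let $q$ be a large constant and $h=\max(1,\lceil\log_qm\rceil)$.
Name the rows and the columns of $M$ by strings in $\{1,\dots,q\}^h$.
For such a string $j$, let $j_{\le t}$ be obtained by replacing its last $h-t$ symbols by $0$.
The unknown is a tensor $\cT$ of order $H=2h+1$.
Its entries are $\cT(\sigma;i;j)$, with $\sigma\in\{+,-,*\}$ and $i,j\in\{0,\dots,q\}^h$.
We impose:
\begin{enumerate}
\item $\cT(-;0;j)<-\cT(+;0;j)$ for each column $j$.
\item $\cT(\sigma;i_{\le t};j)<\cT(\sigma;i_{\le t-1};j)$ for $1\le t\le h$ and each nonzero $M_{ij}$, where $\sigma$ is its sign.
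\item $\cT(*;i;j)<\cT(\sigma;i;j)$ for each nonzero $M_{ij}$, where $\sigma$ is its sign.
\item $\cT(*;i;j_{\le t})<\sum_{j'}\cT(*;i;j')$ for $0\le t<h$ and each nonzero $M_{ij}$. Here $j'$ runs over the distinct strings $j''_{\le t+1}$ with $M_{ij''}\ne0$ and $j''_{\le t}=j_{\le t}$.
\item $\cT(*;i;0)>0$ for each row $i$.
\end{enumerate}
There are $O(mh)$ constraints.
In each one, the entries involved differ in only one of the $H$ indices, and the coefficients are $\pm1$.
Viewing $\cT$ as a multilinear form, each constraint therefore reads $\cT(v_1,\dots,v_H)>0$ for some $v_s\in\{0,\pm1\}^{q+1}$.

If $\cT$ is a solution, put $u_j=\cT(+;0;j)$.
Constraints 1--3 give $\cT(*;i;j)<M_{ij}u_j$, and constraints 4--5 then give $(Mu)_i>0$.
So there is no solution in case (ii).

In case (i), put $\cT(+;0;j)=Au_j$ with $A=m(2h+2)+1$.
In the order listed, and for decreasing $t$ in item 4, set each left-hand side in 1--4 to its right-hand side minus $1$.
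Set all unused entries to $0$.
Then $\cT(*;i;0)\ge A(Mu)_i-m(h+2)-mh\ge1$.
So all constraints hold with slack at least $1$, and the entries of $\cT$ are at most $\poly(m)2^L$ in absolute value.

\paragraph{The points.}
For $v\in\{0,\pm1\}^{q+1}$, let $\beta(v)=(v^+,v^-)\in\{0,1\}^{2q+2}$ list its positive and negative parts.
For each constraint $(v_1,\dots,v_H)$ and each $\epsilon\in\{\pm1\}^H$, create the point
\[
z=\big(\beta(\epsilon_1v_1),\dots,\beta(\epsilon_Hv_H)\big)\quad\text{with label}\quad\epsilon_1\cdots\epsilon_H .
\]
The dimension is $d=(2q+2)H=O(\log m)$, and $n=O(mh4^h)$.
For large enough $q$ we have $nd=O(m^{1+\delta})$.
Let $\omega=(1,\dots,1)$, so that the $\Delta$-polynomials are those of degree at most $H$.

In case (i), take $p(z)=\cT(z_1^+-z_1^-,\dots,z_H^+-z_H^-)$, where $(z_s^+,z_s^-)$ denotes the $s$-th block of $z$.
At each point, the label times $p(z)$ equals $\cT(v_1,\dots,v_H)\ge1$.
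The polynomial $p$ is multilinear, so Lemma~\ref{l:flat}(a) applies with $P=\poly(m)4^L$.

Conversely, suppose that some $p$ of degree at most $H$ separates the points.
For each constraint, the average of $\epsilon_1\cdots\epsilon_H\,p(z)$ over $\epsilon$ is positive.
A monomial that misses one of the $H$ blocks contributes $0$ to this average.
Every other monomial has exactly one variable in each block.
Since
\[
\beta(\epsilon v)=\tfrac12(|v|,|v|)+\tfrac\epsilon2(v,-v),
\]
such a monomial contributes its value at the point with blocks $\frac12(v_s,-v_s)$.
So the average equals $\cT(v_1,\dots,v_H)$ for a multilinear form $\cT$ that depends only on $p$.
This $\cT$ satisfies all the constraints, which is impossible in case (ii).

Apply Lemma~\ref{l:flat} with kernel parameter $1$, $G=8^d=\poly(m)$ and $\rho$ as in~\eqref{e:rho}, after rounding $P$ and $R$ up to powers of two.
The kernel with parameter $1$ on the points $\rho z_i$ is the kernel with parameter $C=\rho^2$ on the binary points $z_i$.
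\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:lp}]
Expand each coefficient in binary and introduce auxiliary variables for repeated doubling.
This gives a system $M'x\ge b$ with $O(m)$ nonzero entries, all $\pm1$, that is feasible exactly when the input is.
If it is feasible, Fact~\ref{f:cramer} gives a solution of magnitude $2^{O(m\log m)}$.
If not, Farkas' lemma and Fact~\ref{f:cramer} give $\xi\ge0$ with $\xi^{\mathsf T}M'=0$, $\langle\xi,b\rangle\ge1$ and $\|\xi\|_1\le2^I$, for a fixed $I=\Theta(m\log m)$.
Consider the homogeneous system
\[
M'x-g_0b+g_I\mathbf 1>0,\qquad g_I>0,\qquad g_{j-1}>g_j+g_j',\quad g_j'>g_j\quad(1\le j\le I).
\]
A solution $x$ of $M'x\ge b$ extends to it by $g_j=4^{-j}$ and $g'_j=2\cdot4^{-j}$.
Multiplying by $4^I$ puts us in case (i) of Theorem~\ref{t:binary}, with $L=O(I)$.
If $M'x\ge b$ is infeasible, a solution would have $g_0>2^Ig_I>0$, while multiplying by $\xi$ would give $-g_0+2^Ig_I>0$.
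So we are in case (ii).
The system has $\Theta(m\log m)$ nonzero entries, and Theorem~\ref{t:binary} with $R=2^n$ proves the first statement.

For the second, colour the vertices of an $m$-edge directed graph randomly by $\Z/k\Z$, and keep only the edges from a colour $i$ to $i+1$, as in color-coding~\cite{AYZ95}.
A given $k$-cycle survives with probability at least $k^{-k}$, and every closed walk of length $k$ is now a $k$-cycle.
Let $A$ be the resulting adjacency matrix, on at most $2m$ vertices.
Let $Z$ be the least power of two above $8m^k$, and put
\[
S=\sum_{i,j}(A^k)_{ij}Z^{i-j}.
\]
By~\eqref{e:digit}, $\dist(S,Z\Z)\le\frac12$ if and only if there is no closed walk of length $k$.

The map $x\mapsto Sx$ is described by linear equations of total length $m\poly(\log m)$.
They form the numbers $Z^{-j}x$ one after another, multiply this vector by $A$ exactly $k$ times, and combine the entries by Horner's rule.
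Apply Lemma~\ref{l:fold} with $K=O(m\log m)$.
Generate the numbers $c_t$ and $c_t^2$ by repeated doubling, and evaluate $\sum_t2c_tq_{t-1}$ by Horner's rule.
We obtain a linear system of $m\poly(\log m)$ bits that is feasible if and only if no $k$-cycle survived.
By the first statement, $a<2$ would give an algorithm for every $k$ with one exponent below $2$, contrary to the hypothesis.
\end{proof}

\end{document}
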